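\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newcommand{\hs}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Projection Decompositions]{Projection Decompositions and Ellipsoidal
Tight Frames, One Vector at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykema, Freeman, Kornelson, Larson, Ordower and Weber proved that a positive
operator of essential norm greater than one on a separable real or complex
Hilbert space is a strongly convergent sum of projections. They deduced that
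every ellipsoidal surface contains a tight frame. We give a short proof in which
rank-one projections are subtracted one at a time. It uses the definition of the
essential norm and the Cauchy--Schwarz inequality, and it needs no spectral
theory, operator square roots, dilations or finite-dimensional decomposition
theorem. The same step proves the later sufficient conditions of Kornelson and
Larson and, in the infinite-trace case, of Kaftal, Ng and Zhang.
\end{abstract}

\maketitle

\section*{Introduction}

Frames go back to the work of Duffin and Schaeffer \cite{DS} on nonharmonic
Fourier series. Let $\hs$ be a separable Hilbert space, real or complex. A
sequence $\{x_j\}$ in $\hs$ is a \emph{frame} if $\sum_j|\ip{h}{x_j}|^2$ lies
between two fixed positive multiples of $\|h\|^2$ for all $h\in\hs$. It is
\emph{tight}, with \emph{frame bound} $K$, if this sum always equals
$K\|h\|^2$. Its \emph{length} is its number of terms. Writing $x\otimes x$ for
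the operator $h\mapsto\ip{h}{x}x$, the \emph{frame operator} is
$\sum_jx_j\otimes x_j$, and tightness means that this operator is $KI$.

An \emph{ellipsoidal surface} is the image $\Ec_T$ of the unit sphere under a
bounded invertible operator $T$. The polar decomposition shows that $T$ and
$(TT^*)^{1/2}$ give the same surface, so, as in \cite{DFKLOW}, we take $T$ to be
positive. Dykema, Freeman, Kornelson, Larson, Ordower and Weber \cite{DFKLOW}
showed that every $\Ec_T$ contains a tight frame. The substance of their result
is a theorem on writing a positive operator as a sum of projections. That
theorem has since been extended to prescribed norms \cite{KL,AMRS}, completed to
a characterization \cite{KNZ}, and strengthened to give finite sums of
projections of unrestricted rank \cite{CW,HKNZ}.

The purpose of this note is to give it a simpler proof. Subtracting finitely
many rank-one projections does not change the essential norm. We show that this
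always leaves room to subtract one more, and that the new projection can be
aimed at any given vector. Aiming at each vector of a basis infinitely often
then exhausts the operator. The argument has antecedents in work of Bourin
\cite{B}, M\"uller and Tomilov \cite{MT} and Tian \cite{T}, which are described
in Remark~\ref{others}.

All operators are bounded, positive operators are self-adjoint, and infinite
sums of operators converge in the strong operator topology.

\section{Theorems}\label{thms}

We prove the three theorems of \cite{DFKLOW}, with the same numbering. The first
is finite dimensional and allows degenerate ellipsoids.

\begin{theorem}\label{finite}
Let $D\neq0$ be a positive operator on $\hs$, where $\dim\hs=n<\infty$, and let
$k\geq n$ be an integer. The set $\{u:\ip{Du}{u}=1\}$ contains a tight frame of
length $k$, and each such frame has frame bound $k/\tr(D)$.
\end{theorem}

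The second is the main theorem, and its proof in Section~\ref{operator} is the
contribution of this note. That section can be read on its own. Recall that the
\emph{essential norm} of $A$ is
\[
\|A\|_{\ess}=\inf\{\|A-C\| : C\text{ compact}\}.
\]

\begin{theorem}\label{sum}
Let $\hs$ be infinite dimensional and let $A$ be a positive operator on $\hs$
with $\|A\|_{\ess}>1$. There are unit vectors $x_1,x_2,\ldots$ such that
\[
A=\sum_{n=1}^\infty x_n\otimes x_n .
\]
\end{theorem}

The operator need not be invertible or injective, and all the projections
$x_n\otimes x_n$ have rank one. The third theorem follows from the first two.

\begin{theorem}\label{exist}
Let $T$ be a positive invertible operator on $\hs$. If $\dim\hs=n<\infty$, then
$\Ec_T$ contains tight frames of all lengths $k\geq n$, and those of length $k$
have frame bound $k/\tr(T^{-2})$. If $\dim\hs=\infty$, then every
$K>\|T^{-2}\|_{\ess}^{-1}$ is the frame bound of a tight frame in $\Ec_T$.
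\end{theorem}

\section{A Construction in Finite Dimensions}\label{fd}

This section is included for completeness. Its argument is classical; see
\cite[Thm.~1.3.4]{HJ} and \cite[Section~2]{DFKLOW}.

\begin{proof}[Proof of Theorem \ref{finite}]
A self-adjoint operator $B$ of trace $k$ on a $k$-dimensional space has an
orthonormal basis with $\ip{Be_j}{e_j}=1$ for all $j$. This is clear for $k=1$.
For $k\geq2$, the diagonal entries of $B$ in any orthonormal basis have average
$1$ and the unit sphere is connected, so some unit vector $e_1$ has
$\ip{Be_1}{e_1}=1$. The compression of $B$ to $e_1^\perp$ has trace $k-1$, and
induction applies.

Put $K=k/\tr(D)$. Embed $\hs$ in a $k$-dimensional space, let $P$ be the
projection onto $\hs$, and take such a basis for $B=KD\oplus0$. The vectors
$u_j=\sqrt K\,Pe_j$ satisfy $\ip{Du_j}{u_j}=1$, and
$\sum_j|\ip{h}{u_j}|^2=K\|h\|^2$ for $h\in\hs$. Conversely, if
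$\sum_{j=1}^ku_j\otimes u_j=K'I$ and $\ip{Du_j}{u_j}=1$ for all $j$, then
multiplying by $D$ and taking traces gives $k=K'\tr(D)$.
\end{proof}

\section{Decomposing Positive Operators into Projections}\label{operator}

For a positive operator $R$, the Cauchy--Schwarz inequality reads
\begin{equation}\label{cs}
|\ip{Ry}{h}|^2\leq\ip{Ry}{y}\,\ip{Rh}{h}\qquad(y,h\in\hs).
\end{equation}
Taking $y=Rh$ gives the familiar bound $\|Rh\|^2\leq\|R\|\ip{Rh}{h}$.

\begin{lemma}\label{step}
Let $R$ be positive, and let $\eps>0$ satisfy
$\eps\|R\|\leq1<(1-\eps)\|R\|_{\ess}$. For every unit vector $v$ there is a unit
vector $x$ with
\[
x\otimes x\leq R\qquad\text{and}\qquad\ip{x}{v}=\eps\ip{Rv}{v}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $\{Rv,R^2v\}^\perp$. Since $R-RP$ has finite
rank, $\|RP\|\geq\|R\|_{\ess}>1/(1-\eps)$. So there is a vector $w$ orthogonal
to $Rv$ and $R^2v$ with $\|w\|\leq1-\eps$ and $\|Rw\|\geq1$. Multiply $w$ by a
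number in $[0,1]$ to make $\|Rw\|^2=1-\eps^2\|Rv\|^2$, and put
\[
y=\eps v+w,\qquad x=Ry=\eps Rv+Rw .
\]
As $Rw$ is orthogonal to $Rv$ and to $v$, we have $\|x\|=1$ and
$\ip{x}{v}=\eps\ip{Rv}{v}$. As $\|y\|\leq1$, we have
$\ip{Ry}{y}=\ip{x}{y}\leq1$. Now \eqref{cs} gives
$|\ip{x}{h}|^2\leq\ip{Rh}{h}$ for all $h$, that is, $x\otimes x\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
Fix $\eps>0$ so small that $\eps\|A\|\leq1<(1-\eps)\|A\|_{\ess}$. Let
$v_1,v_2,\ldots$ list the vectors of an orthonormal basis, each of them
infinitely often. Starting from $R_0=A$, let $x_n$ be the vector that
Lemma~\ref{step} provides for $R_{n-1}$ and $v_n$, and put
\[
R_n=R_{n-1}-x_n\otimes x_n .
\]
Then $0\leq R_n\leq A$ and $A-R_n$ has finite rank. Hence $\|R_n\|\leq\|A\|$ and
$\|R_n\|_{\ess}=\|A\|_{\ess}$, and the lemma applies again with the same $\eps$.

Fix a basis vector $e$. The numbers $r_n=\ip{R_ne}{e}$ decrease to a limit
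$r\geq0$. For the infinitely many $n$ with $v_n=e$,
\[
r_{n-1}-r_n=|\ip{x_n}{e}|^2=\eps^2r_{n-1}^2\geq\eps^2r^2 .
\]
Therefore $r=0$, and $\|R_ne\|^2\leq\|A\|\,r_n\to0$. The operators
$R_n=A-\sum_{j\leq n}x_j\otimes x_j$ are uniformly bounded and tend to zero on a
basis, so they tend to zero strongly.
\end{proof}

This completes the proof of the main theorem. The next proposition is not used
elsewhere. It shows that two known extensions, from \cite{KL} and
\cite[Thm.~1.1(i)]{KNZ} respectively, come from letting $\eps$ vary with $n$.
Here $(A-I)_+$ is the positive part of $A-I$.

\begin{proposition}\label{variants}
Let $A$ be a positive operator on an infinite-dimensional $\hs$.
\begin{enumerate}
\item[(a)] If $c_n>0$, $\sum c_n=\infty$ and $c:=\sup c_n<\|A\|_{\ess}$, then
$A=\sum c_n\,x_n\otimes x_n$ for some unit vectors $x_n$.
\item[(b)] If $\tr\,(A-I)_+=\infty$, then $A=\sum x_n\otimes x_n$ for some unit
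vectors $x_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we find numbers $\gamma_n>0$, fixed in advance and with
$\sum\gamma_n=\infty$, such that for any unit vector $v_n$ the $n$th subtraction
can be made with
\[
R_n\geq0,\qquad
\ip{(R_{n-1}-R_n)v_n}{v_n}=\gamma_n\ip{R_{n-1}v_n}{v_n}^2 .
\]
This suffices. Cut $\mathbb N$ into finite intervals on each of which
$\sum\gamma_n\geq1$, and let each basis vector $e$ serve as $v_n$ on infinitely
many of them. Then $r=\lim\ip{R_ne}{e}$ satisfies
$r^2\sum_{v_n=e}\gamma_n\leq\ip{Ae}{e}$. So $r=0$, and $R_n\to0$ as before.

(a) Choose $\delta>0$ with $\delta\|A\|\leq1$ and $c<(1-\delta c)\|A\|_{\ess}$.
Apply Lemma~\ref{step} to $R_{n-1}/c_n$ and $v_n$ with $\eps=\delta c_n$, and
subtract $c_n\,x_n\otimes x_n$. This gives $\gamma_n=\delta^2c_n$.

(b) By Theorem~\ref{sum} we may assume $\|A\|_{\ess}\leq1$. Then $(A-I)_+$ is
compact, so $A$ has orthonormal eigenvectors $f_j$ with eigenvalues
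$\lambda_1\geq\lambda_2\geq\cdots>1$ and $\sum(\lambda_j-1)=\infty$. Put
$\eps_n=\|A\|^{-1}(1-\lambda_{n+3}^{-2})^{1/2}$. Then $\eps_n\|A\|\leq1$, and
$\gamma_n=\eps_n^2\geq\|A\|^{-3}(\lambda_{n+3}-1)$ has divergent sum.

Write $R=R_{n-1}$ and $v=v_n$. The span of $f_1,\ldots,f_{n+3}$ contains a
vector $w$ of norm $1/\lambda_{n+3}$ orthogonal to the $n+2$ vectors
$x_1,\ldots,x_{n-1},v,Rv,R^2v$. Then $\|Rw\|=\|Aw\|\geq1$. Shrink $w$ and define
$y$ and $x$ as in Lemma~\ref{step}, with $\eps=\eps_n$. Since $w\perp v$, we
still have $\|y\|^2\leq\eps_n^2+\lambda_{n+3}^{-2}\leq1$, and the rest of that
proof is unchanged.
\end{proof}

\section{Tight Frames on Ellipsoids}\label{etf}

The passage from projections to frames is the change of variables used in
\cite{DFKLOW}.

\begin{proof}[Proof of Theorem \ref{exist}]
We have $\Ec_T=\{u:\ip{T^{-2}u}{u}=1\}$, so the finite-dimensional statement is
Theorem~\ref{finite} with $D=T^{-2}$. In infinite dimensions $T^{-2}$ is not
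compact, so $\|T^{-2}\|_{\ess}>0$. If $K>\|T^{-2}\|_{\ess}^{-1}$, then
Theorem~\ref{sum} gives unit vectors $x_n$ with $KT^{-2}=\sum x_n\otimes x_n$.
The vectors $Tx_n$ lie in $\Ec_T$, and
\[
\sum_n Tx_n\otimes Tx_n=T(KT^{-2})T=KI. \qedhere
\]
\end{proof}

\begin{corollary}[\cite{DFKLOW}]
Let $S$ be positive and invertible. Then $S$ is the frame operator of a frame on
the sphere of radius $\rho$ whenever $\dim\hs=\infty$ and
$0<\rho^2<\|S\|_{\ess}$. If $\dim\hs\leq k<\infty$, the same holds for
$\rho^2=\tr(S)/k$, with a frame of length $k$.
\end{corollary}

\begin{proof}
Theorem~\ref{exist}, with $T=S^{-1/2}$, gives a tight frame $\{u_j\}$ in $\Ec_T$
with frame bound $\rho^{-2}$, of length $k$ in the second case. The vectors
$\rho S^{1/2}u_j$ have norm $\rho$ and frame operator $S$.
\end{proof}

\begin{remark}\label{others}
None of the theorems above is new, so we record how the proof of
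Theorem~\ref{sum} relates to earlier ones. The proof in \cite{DFKLOW} splits $A$
into atomic and nonatomic parts. It reduces each part, by a separate argument,
to the finite-rank case, which is due to Fillmore \cite{F}. The proof in
\cite{KNZ} iterates a $2\times2$ matrix identity on diagonalizable operators,
and reduces the general case to these.

The shortest earlier route known to us uses the correspondence between rank-one
decompositions and diagonals (see \cite{AMRS} and \cite[Prop.~3.1]{KNZ}). For
complex $\hs$, the essential numerical range of $A\oplus0$ on $\hs\oplus\hs$ is
$[0,\|A\|_{\ess}]$. By \cite[Thm.~1.1]{MT} there is then an orthonormal basis
$\{u_n\}$ in which $A\oplus0$ has constant diagonal $1$, and one takes
$x_n=A^{1/2}Pu_n$, with $P$ the projection onto the first summand. The work lies
in the construction of that basis.

The scheme of that construction is the closest precedent for ours. M\"uller and
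Tomilov return infinitely often to each vector of a total sequence and make
definite progress at each visit, using auxiliary vectors from subspaces of
finite codimension. The scheduling by a divergent series in
Proposition~\ref{variants} is theirs too. Bourin \cite{B} had earlier used an
exhaustion of this kind for his pinching theorem. Separately, Tian \cite{T}
studies the iteration $R\mapsto R-R^{1/2}u\otimes R^{1/2}u$, a form of the
Cholesky step. For trace-class operators he deduces exhaustion from the
summability of the decrements, without prescribing the norms of the subtracted
vectors.

What Lemma~\ref{step} adds is a formula for a \emph{unit} vector that can be
subtracted from $R$ itself. There is thus no dilation to pass to, no orthonormal
system to maintain, and no prescribed point of a numerical range to attain.
Since $\eps$ is fixed and nothing is normalized, there are also no cases to
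distinguish.
\end{remark}

\end{document}
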